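\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\ZZ}{\mathbb Z}
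\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathbf d}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\ldeg}{\leq_{\mathrm{deg}}}
\newcommand{\lvir}{\leq_{\mathrm{vdeg}}}
\newcommand{\lhom}{\leq_{\mathrm{hom}}}

\begin{document}
\title{Virtual degenerations of modules and curves of positive genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a negative answer to Riedtmann's question of whether the Hom order on modules coincides with virtual degeneration. We begin with an algebra having an elliptic curve as a moduli space of modules, and with pairs of modules that are always comparable in the Hom order but degenerate virtually only when two divisors on the curve are linearly equivalent. We then prove that the two orders differ for every wild algebra. Unless the ground field is algebraic over a finite field, they still differ after passing to arbitrary direct powers of the modules. The orders can also differ for tame algebras, including a local algebra of dimension six and an acyclic gentle algebra.
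\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We work over an algebraically closed field $K$ of arbitrary characteristic. Algebras are finite-dimensional and basic. Unless stated otherwise, modules are left modules of finite dimension.

This paper concerns the problem of recognizing degenerations of modules by linear algebra. For modules $M$ and $N$ with the same dimension vector over an algebra $A$, one writes:
\begin{itemize}
\item $M\ldeg N$ if $N$ lies in the orbit closure of $M$;
\item $M\lvir N$ if $M\oplus Z\ldeg N\oplus Z$ for some module $Z$;
\item $M\lhom N$ if $\dim_K\Hom_A(M,W)\leq\dim_K\Hom_A(N,W)$ for all modules $W$.
\end{itemize}
These relations are called \emph{degeneration}, \emph{virtual degeneration}, and the \emph{Hom order}. Each implies the next. An example of Carlson, recorded in \cite{Rie}, separates the first two: the regular module over $K[x,y]/(x^2,y^2)$ degenerates virtually to the direct sum of any two of its two-dimensional quotients, but it does not degenerate to a general such sum. Riedtmann \cite{Rie} introduced virtual degenerations in 1986 and proved that they agree with the Hom order for representation-finite algebras. Her work left the following question open (see also the survey \cite{Sma}):
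\begin{center}
\emph{Does $M\lhom N$ always imply $M\lvir N$?}
\end{center}
All three relations coincide for Dynkin and Euclidean quivers by Bongartz \cite{Bon1,Bon2}, and for representation-finite algebras by Zwara \cite{Zwa1}. We show that the answer in general is no. We are not aware of an earlier counterexample.

In related work, Carroll and Chindris \cite{CC} compute moduli spaces of modules by discarding fixed direct summands and identifying the remaining polystable modules with points of symmetric powers of curves. They also show that such curves are rational for Schur-tame algebras, and the projective spaces in their theorems arise as symmetric powers of $\PP^1$. We work with a curve that is not rational. Along a suitable curve of modules, a virtual degeneration determines an effective divisor, and the summand $Z$ has no influence on its linear equivalence class. On $\PP^1$ this class is only a number. In positive genus it contains information that the Hom order misses.

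For our first result, let $X\subseteq\PP^2$ be a smooth cubic with equation $g$ and homogeneous coordinate ring $S=K[x_0,x_1,x_2]/(g)$. Let $A_X$ be the algebra with vertices $0,1,2,3$ and three arrows $x_0,x_1,x_2$ from $i$ to $i+1$ for $0\leq i\leq 2$, bound by the commutativity relations and by $g$. Its modules are the graded $S$-modules concentrated in degrees $0,\ldots,3$. Let $P=S/S_{\geq 4}$. For $p\in X$, let $J_p\subseteq P$ be the image of the ideal of $p$, and let $V_p=P/J_p$. The dimension vectors of $P$, $J_p$, and $V_p$ are $(1,3,6,9)$, $(0,2,5,8)$, and $(1,1,1,1)$.

\begin{theorem}\label{thm-cubic}
Let $p_1,\ldots,p_n,q_1,\ldots,q_n\in X$, and consider the $A_X$-modules
$$
M=P^{n},\qquad N=\bigoplus_{i=1}^n (V_{p_i}\oplus J_{q_i}).
$$
Then $M\lhom N$. Moreover, $M\lvir N$ if and only if the divisors $\sum p_i$ and $\sum q_i$ are linearly equivalent.
\end{theorem}

Already $n=1$ and $p_1\neq q_1$ answers Riedtmann's question. Our second result shows that the same obstruction is present in every wild algebra, and that taking direct powers does not remove it.

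\begin{theorem}\label{thm-wild}
Let $A$ be a wild algebra. Then there are $A$-modules $M\lhom N$ such that $M$ does not degenerate virtually to $N$. If $K$ is not algebraic over a finite field, they can be chosen so that $M^n\oplus Z$ does not degenerate to $N^n\oplus Z$ for any $n\geq 1$ and any module $Z$.
\end{theorem}

Thus an algebra for which Riedtmann's question has a positive answer must be tame. Tameness is not sufficient, and a small change in Carlson's algebra is enough to see this.

\begin{theorem}\label{thm-tame}
\begin{enumerate}
\item Let $A=K\langle x,y\rangle/(x^2,\,y^2,\,xyx-yxy)$, a tame algebra of dimension six. Let $M=A$ and $N=A/Ax\oplus A/Ay$. Then $M\lhom N$, while $M^n\lvir N^n$ if and only if $n$ is even.
\item There is an acyclic gentle algebra with five vertices for which $\lhom$ and $\lvir$ differ.
\end{enumerate}
\end{theorem}

The pairs in Theorems \ref{thm-cubic} and \ref{thm-tame}(1) are modeled on Carlson's. What we add is an invariant that survives the addition of $Z$.

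Section \ref{sec-background} collects the results we quote on degenerations, curves, and wild algebras. In Section \ref{sec-reduction}, we prove the reduction from virtual degenerations to divisor classes (Proposition \ref{prop-reduction}) and explain how rank inequalities produce pairs in the Hom order. The three theorems are proved in Section \ref{sec-proofs}.

\section{Background}\label{sec-background}

\subsection{Degenerations}
The $A$-modules of dimension vector $\dd$ form an affine variety $\module(A,\dd)$, whose $\GL(\dd)$-orbits are the isomorphism classes. The relation $\ldeg$ is transitive and compatible with direct sums. The middle term of a short exact sequence degenerates to the direct sum of the end terms. We use the following theorem of Zwara, whose ``if'' part is due to Riedtmann.

\begin{theorem}[\cite{Rie,Zwa2}]\label{thm-RZ}
One has $M\ldeg N$ if and only if there is an exact sequence of modules $0\to U\to U\oplus M\to N\to 0$.
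\end{theorem}

If $Y$ is a right $A$-module with $K$-dual $Y^*$, then $\Hom_A(M,Y^*)$ is dual to $Y\otimes_AM$. So the inequalities defining $M\lhom N$ can be written as
$$
\dim_K Y\otimes_AM\leq\dim_K Y\otimes_AN\quad\text{for all finite-dimensional right modules $Y$.}
$$

\subsection{Families of modules over curves}\label{sec-families}
By a \emph{curve} we mean a smooth irreducible curve $X$ over $K$. The Grothendieck group $K_0(X)$ of coherent sheaves has homomorphisms
$$
\rk:K_0(X)\to\ZZ,\qquad \det:K_0(X)\to\Pic(X).
$$
The skyscraper sheaf $\OO_p$ has determinant $\OO(p)$. A coherent sheaf of rank zero has some finite length $d$. Its composition factors define an effective divisor $D$, that is, a point of the symmetric power $\Sym^d(X)$, and its determinant is $\OO(D)$. When $X$ is projective, the degree of a class is the degree of its determinant. In that case \emph{a coherent sheaf of rank zero and degree zero is zero}.

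A \emph{family} over $X$ is a coherent sheaf $\T$ with an $\OO_X$-linear right action of the $K$-algebra $A$. It defines a right exact functor $\T\otimes_A-$ from $A$-modules to coherent sheaves on $X$.

\subsection{Wild algebras}
We use Drozd's theorem \cite{Dro} in the form that covers infinite-dimensional modules; see \cite[Sections 22 and 27]{BSZ} and \cite[Section 4]{CB1}. Since tameness is left-right symmetric, we may state it for right modules.

\begin{theorem}\label{thm-Drozd}
If $A$ is wild, that is, not tame, then there is a $K\langle u,v\rangle$-$A$-bimodule $T$, free of finite rank over $K\langle u,v\rangle$, such that $-\otimes_{K\langle u,v\rangle}T$ sends indecomposable modules of arbitrary dimension to indecomposable modules.
\end{theorem}

We also need the following fact from \cite[Section 4]{CB2}: an indecomposable module, of any dimension, which has finite length over its endomorphism ring has a local endomorphism ring.

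The functor in Theorem \ref{thm-Drozd} need not be full. The next lemma gives us enough control over the additional endomorphisms.

\begin{lemma}\label{lemma-generic}
Let $A$ be a wild algebra and $F$ the function field of a smooth plane curve. There are an $F$-$A$-bimodule $G$, finite-dimensional over $F$, and a simple $\End_A(G)$-submodule $\Sigma\subseteq G$ on which every element of $\End_A(G)$ acts $F$-linearly.
\end{lemma}

\begin{proof}
Let $u$ and $v$ act on $F$ by multiplication by two affine coordinates of the curve. The endomorphism ring of this $K\langle u,v\rangle$-module is $F$, so it is indecomposable. Hence $G=F\otimes_{K\langle u,v\rangle}T$ is indecomposable over $A$, and it is finite-dimensional over $F$.

Put $E=\End_A(G)$. Since $F\subseteq E$, every $E$-submodule of $G$ is an $F$-subspace. So $G$ has finite length over $E$, and $E$ is local. Let $\Sigma$ be a simple $E$-submodule of $G$. Then $E$ acts on $\Sigma$ through the division ring $\Delta=E/\rad E$, and it suffices to show that $\Delta$ is commutative.

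We have $K$-algebras
$$
\Delta^{\mathrm{op}}\cong\End_E(\Sigma)\subseteq\End_F(\Sigma),
$$
and the last one is a matrix algebra over $F$. Thus $\Delta$ satisfies a polynomial identity, and by Kaplansky's theorem it is finite-dimensional over its center $C$. The $F$-subalgebra of $\End_F(\Sigma)$ generated by $C$ is commutative and finite-dimensional. Passing to one of its residue fields, we embed $C$ over $K$ in a finite extension of $F$. Therefore $C$ has transcendence degree at most one over $K$. By Tsen's theorem its Brauer group is trivial, so $\Delta=C$.
\end{proof}

\section{Virtual degenerations and divisor classes}\label{sec-reduction}

A \emph{virtual module} is an element $\delta=[N]-[M]$ of the Grothendieck group of $A$-modules with respect to direct sums. For a finite-dimensional right module $Y$ and a family $\T$ over a curve $X$, set
\begin{align*}
\delta(Y)&=\dim_KY\otimes_AN-\dim_KY\otimes_AM\in\ZZ,\\
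\delta(\T)&=[\T\otimes_AN]-[\T\otimes_AM]\in K_0(X).
\end{align*}

\begin{definition}
A virtual module $\delta$ is \emph{non-negative} if $\delta(Y)\geq 0$ for all finite-dimensional right modules $Y$. It is \emph{effective} if $\delta=[U]-[U']+[\Coker f]$ for some homomorphism $f:U\to U'$ of $A$-modules.
\end{definition}

Sums of effective virtual modules are effective. If $\delta$ is given by $f$ as above, right exactness of the tensor product yields
\begin{equation}\label{eq-kernel}
\delta(Y)=\dim_K\Ker(Y\otimes f),\qquad \delta(\T)=[\Ker(\T\otimes f)].
\end{equation}

\begin{lemma}\label{lemma-effective}
If $M\lvir N$, then $[N]-[M]$ is effective.
\end{lemma}

\begin{proof}
By Theorem \ref{thm-RZ}, there is a homomorphism $U\to U\oplus M\oplus Z$ with cokernel $N\oplus Z$. The classes of $U$ and $Z$ cancel.
\end{proof}

Both auxiliary modules have now disappeared, and we can state the reduction on which all our results rest.

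\begin{prop}\label{prop-reduction}
Let $\delta$ be a virtual module and $\T$ a family over a curve $X$. Assume one of the following:
\begin{enumerate}
\item $X$ is projective, and $\delta(\T)$ has rank zero and degree zero;
\item $X=\Spec R$ is affine, and the integer $\delta(\T/\mathfrak a\T)$ is zero for every non-zero ideal $\mathfrak a\subseteq R$, where $\T/\mathfrak a\T$ is viewed as a finite-dimensional right $A$-module.
\end{enumerate}
If $n\delta$ is effective for some $n\geq 1$, then $(\det\delta(\T))^{\otimes n}$ is trivial.
\end{prop}

\begin{proof}
Let $n\delta$ be given by $f:U\to U'$, and put $\mathcal K=\Ker(\T\otimes f)$. By \eqref{eq-kernel}, $[\mathcal K]=n\delta(\T)$. So it is enough to show that $\mathcal K=0$.

In case (1), $\mathcal K$ has rank zero and degree zero, hence vanishes.

In case (2), we identify sheaves with $R$-modules. The reduction of $\T\otimes f$ modulo a non-zero ideal $\mathfrak a$ is $(\T/\mathfrak a\T)\otimes f$, which is injective by \eqref{eq-kernel}. Therefore $\mathcal K\subseteq\mathfrak a\,(\T\otimes_AU)$. Letting $\mathfrak a$ run through all powers of all maximal ideals, we get $\mathcal K=0$ by Krull's intersection theorem.
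\end{proof}

The two terms of a non-negative virtual module may have different dimension vectors. This is easily corrected.

\begin{lemma}\label{lemma-pair}
Let $\delta$ be a non-negative virtual module. There are modules $M\lhom N$ such that, for every $n\geq 1$, the relation $M^n\lvir N^n$ implies that $n\delta$ is effective.
\end{lemma}

\begin{proof}
Let $I_1,\ldots,I_s$ be the indecomposable injective modules, and put $\sigma_i=[I_i]-[I_i/\soc I_i]$. The projection $I_i\to I_i/\soc I_i$ shows that $\sigma_i$ is effective. For an indecomposable module $W$, we have
$$
\sigma_i(W^*)=\dim_K\Hom_A(I_i,W)-\dim_K\Hom_A(I_i/\soc I_i,W).
$$
A map $I_i\to W$ that does not kill the simple socle is injective, hence splits, hence is an isomorphism. So $\sigma_i(W^*)$ is $1$ if $W\cong I_i$ and $0$ otherwise.

Put $m_i=\delta(I_i^*)\geq 0$ and write $\delta-\sum_im_i\sigma_i=[N]-[M]$. This virtual module vanishes on every $I_i^*$, so $M$ and $N$ have the same dimension vector. On the other indecomposable right modules it agrees with $\delta$. Hence $M\lhom N$. If $M^n\lvir N^n$, then $n\delta=n([N]-[M])+\sum_i nm_i\sigma_i$ is effective by Lemma \ref{lemma-effective}.
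\end{proof}

We will construct virtual modules from systems of linear equations. An $a\times b$ matrix $\alpha$ over $A$ defines a map $\alpha_Y:Y^a\to Y^b$ for each right module $Y$, with cokernel $Y\otimes_A(A^b/A^a\alpha)$. Consequently, there are virtual modules whose values on finite-dimensional modules and on families are the dimensions, respectively the classes, of the cokernel, the image, and the kernel of this map.

More generally, a \emph{definable subspace} is a functor on all right $A$-modules of the form
$$
\Phi(Y)=\{y\in Y^a\mid y\alpha+z\beta=0\text{ for some }z\in Y^b\},
$$
where $\alpha$ and $\beta$ are matrices over $A$. These are the pp-definable subgroups of the model theory of modules \cite{Pre}. They are closed under finite direct sums, and under taking the kernel or the image of a matrix restricted to a definable subspace. The same formula defines a coherent subsheaf $\Phi(\T)\subseteq\T^a$ for a family $\T$. Its formation commutes with taking stalks and with taking sections over affine open sets. From the exact sequence
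$$
0\to\Ker\beta_Y\to\{(y,z)\mid y\alpha+z\beta=0\}\to\Phi(Y)\to 0
$$
and its analogue for sheaves, we obtain:

\begin{lemma}\label{lemma-definable}
For each definable subspace $\Phi$, there is a virtual module $\delta_\Phi$ with $\delta_\Phi(Y)=\dim_K\Phi(Y)$ for all finite-dimensional $Y$ and $\delta_\Phi(\T)=[\Phi(\T)]$ for all families $\T$. \qed
\end{lemma}

\section{Proofs of the main results}\label{sec-proofs}

\subsection{The algebra of a plane cubic}
We keep the notation of Theorem \ref{thm-cubic}. The algebra $A_X$ is an instance of the familiar way of realizing a projective variety as a moduli space of thin modules (see \cite{Hil}). For $\theta=(3,-1,-1,-1)$, a module of dimension vector $(1,1,1,1)$ is $\theta$-stable in the sense of King \cite{Kin} exactly when it is generated in degree zero, and these modules are the $V_p$. So the $\theta$-polystable modules $\bigoplus_{i=1}^nV_{p_i}$ correspond to the points of $\Sym^n(X)$, as in the reduction of \cite[Section 3]{CC}. Theorem \ref{thm-cubic} says that, once the $q_i$ are fixed, virtual degeneration reaches exactly one fiber of $\Sym^n(X)\to\Pic^n(X)$. If the curve were $\PP^1$, this fiber would be the whole symmetric power.

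\begin{proof}[Proof of Theorem \ref{thm-cubic}]
Write $A=A_X$, $D=\sum p_i$, and $D'=\sum q_i$.

\medskip\noindent
\textsf{Step 1: $M\lhom N$.} Fix a module $W$. The functions $t\mapsto\dim_K\Hom_A(V_t,W)$ and $t\mapsto\dim_K\Hom_A(J_t,W)$ are upper semi-continuous on $X$. As $X$ is irreducible, they attain their minima at a common point $t$. The sequence $0\to J_t\to P\to V_t\to 0$ now gives, for all $p,q\in X$,
\begin{align*}
\dim_K\Hom_A(P,W)&\leq\dim_K\Hom_A(V_t,W)+\dim_K\Hom_A(J_t,W)\\
&\leq\dim_K\Hom_A(V_p\oplus J_q,W).
\end{align*}
Adding these inequalities for the pairs $(p_i,q_i)$ proves the claim.

\medskip\noindent
\textsf{Step 2: if $M\lvir N$, then $D\sim D'$.} For $0\leq j\leq 3$, the indecomposable projective module $P_j$ is the truncation of $S(-j)$ to degrees at most $3$. In particular $P_0=P$. Both $\Hom_A(P_{j'},P_j)$ and $\Hom_X(\OO(-j'),\OO(-j))$ are identified with $S_{j'-j}$, compatibly with composition. This makes
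$$
\T=\OO\oplus\OO(-1)\oplus\OO(-2)\oplus\OO(-3)
$$
a family with $\T\otimes_AP_j=\OO(-j)$. Suppose that a graded $S$-module has generators and relations in degrees $0,\ldots,3$. By right exactness, $\T\otimes_A-$ sends its truncation to its associated sheaf.

The ideal of a point $q$ is generated by two linear forms $\ell,\ell'$. Write $g=\ell a+\ell'a'$ with quadrics $a,a'$. If $\ell b+\ell'b'=cg$ in the polynomial ring, then $(b,b')-c(a,a')$ is a multiple of $(\ell',-\ell)$. So, over $S$, the ideal of $q$ is the cokernel of a map $S(-2)\oplus S(-3)\to S(-1)^2$. It follows that
$$
\T\otimes_AP=\OO,\qquad \T\otimes_AV_p\cong\OO_p,\qquad \T\otimes_AJ_q\cong\OO(-q).
$$
For $\delta=[N]-[M]$, the class $\delta(\T)$ therefore has rank zero and determinant $\OO(D-D')$, which has degree zero. By Lemma \ref{lemma-effective} and Proposition \ref{prop-reduction}(1), this determinant is trivial.

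\medskip\noindent
\textsf{Step 3: if $D\sim D'$, then $M\lvir N$.} For a line bundle $\LL$ on $X$, consider the $A$-module $H(\LL)=\bigoplus_{j=0}^3H^0(X,\LL\otimes\OO(j))$. Line bundles of positive degree on $X$ have no first cohomology. So for $\deg\LL\geq 2$ and $t\in X$, there is an exact sequence
$$
0\to H(\LL(-t))\to H(\LL)\to V_t\to 0.
$$
Lifting the projection $P\to V_t$ to $H(\LL)$, we get a second exact sequence
$$
0\to J_t\to P\oplus H(\LL(-t))\to H(\LL)\to 0.
$$
Take $\LL$ of degree $n+1$. Using the second sequence once for each $q_i$, and then the first once for each $p_i$, we obtain
$$
P^n\oplus H(\LL(-D'))\ \ldeg\ \Big(\bigoplus_{i=1}^nJ_{q_i}\Big)\oplus H(\LL)\ \ldeg\ N\oplus H(\LL(-D)).
$$
Since $D\sim D'$, the modules $H(\LL(-D'))$ and $H(\LL(-D))$ are isomorphic.
\end{proof}

\subsection{Wild algebras}
Let $A$ be a wild algebra, and let $X$ and $S$ be as before. We first find a family of $A$-modules from which the embedding $X\subseteq\PP^2$ can be recovered by linear equations over $A$.

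For a locally free family $\T$, we regard $\T(-1)$ as a subbundle of $\T^3$ by means of $w\mapsto(x_0w,x_1w,x_2w)$.

\begin{lemma}\label{lemma-family}
There are a locally free family $\T$ over $X$ and a definable subspace $\Gamma(Y)\subseteq Y^3$ such that $\Gamma(\T)$ is a non-zero subsheaf of $\T(-1)$.
\end{lemma}

\begin{proof}
Let $F=K(X)$, and take $G$ and $\Sigma$ from Lemma \ref{lemma-generic}. Put $E=\End_A(G)$ and $\xi_i=x_i/x_0\in F$. Choose $0\neq v\in\Sigma$ and let $\gamma=(\xi_0v,\xi_1v,\xi_2v)\in G^3$. Since $E$ acts $F$-linearly on $\Sigma$ and $Ev=\Sigma$, we have
\begin{equation}\label{eq-orbit}
E\gamma=\{(\xi_0w,\xi_1w,\xi_2w)\mid w\in\Sigma\}.
\end{equation}
For a finite-dimensional $A$-submodule $U\subseteq G$ containing the entries of $\gamma$, set
$$
\Gamma_U(Y)=\{h(\gamma)\mid h\in\Hom_A(U,Y)\}\subseteq Y^3.
$$
A finite presentation of $U$ shows that $\Gamma_U$ is a definable subspace. The $F$-spaces $\Gamma_U(G)$ are finite-dimensional and decrease as $U$ grows, so one of them equals their intersection. Let $\Gamma$ be the corresponding functor.

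We claim that $\Gamma(G)=E\gamma$. The inclusion $\supseteq$ is clear. If $\gamma'\in\Gamma(G)$, then the sets $\{h\in\Hom_A(U,G)\mid h(\gamma)=\gamma'\}$ form a directed inverse system of non-empty finite-dimensional affine spaces over $F$, with affine transition maps. Such a system has a non-empty limit, by the linear compactness of finite-dimensional vector spaces. As $G$ is the union of the submodules $U$, a point of the limit is an element of $E$ sending $\gamma$ to $\gamma'$. This proves the claim.

Choose a finite-dimensional $A$-submodule of $G$ that spans $G$ over $F$, and let $\T$ be the $\OO_X$-submodule that it generates in the constant sheaf $G$. Then $\T$ is a torsion-free, hence locally free, family with generic stalk $G$. The generic stalk of $\Gamma(\T)$ is \eqref{eq-orbit}, which is non-zero and lies in the generic stalk of $\T(-1)$. Since $\T^3/\T(-1)$ is locally free, we conclude that $\Gamma(\T)\subseteq\T(-1)$.
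\end{proof}

We also need a fact about the chords of $X$. Representing $t\in X$ by a non-zero vector gives evaluation maps $\ev_t:S_j\to K$. The kernels and images below do not depend on the chosen vector. Define sheaves on $X$ by
\begin{align*}
\C_t&=\Ker\big(S_1\otimes\OO\longrightarrow\OO(1)\oplus\OO\big),\\
\mathcal B&=\Ker\big(S_1\otimes S_2\otimes\OO\longrightarrow(S_2\otimes\OO(1))\oplus(S_3\otimes\OO)\big).
\end{align*}
In both cases the first component is induced by the natural map $S_1\otimes\OO\to\OO(1)$. The second components are $\ev_t$ and the multiplication $S_1\otimes S_2\to S_3$, respectively.

\begin{lemma}\label{lemma-chords}
We have $\C_t\cong\OO(-1)\otimes\OO(t)$. The map $S_1\otimes S_2\otimes\OO\to S_1\otimes\OO$ induced by $\ev_t:S_2\to K$ sends $\mathcal B$ onto $\C_t$.
\end{lemma}

\begin{proof}
The linear forms vanishing at $t$ generate $\OO(1)\otimes\OO(-t)$. So there is an exact sequence $0\to\C_t\to\OO^2\to\OO(1)\otimes\OO(-t)\to 0$, which proves the first assertion. In particular, $\deg\C_t=-2$.

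For all $s,t\in X$, the space $H^0(X,\OO(1)\otimes\OO(-s-t))\subseteq S_1$ is one-dimensional. By cohomology and base change, these spaces are the fibers of a line subbundle $\C\subseteq S_1\otimes\OO_{X\times X}$. The kernel of
$$
S_1\otimes\OO_{X\times X}\to\OO(1,0)\oplus\OO(0,1)
$$
has rank one and contains the subbundle $\C$, so it equals $\C$. For the same reason, $\C|_{X\times\{t\}}=\C_t$.

Let $\pi$ be the first projection. Twisting the displayed map by $\OO(0,2)$ and applying the left exact functor $\pi_*$, we get $\mathcal B=\pi_*(\C(0,2))$. The map in the statement is obtained by applying $\pi_*$ to the restriction map from $\C(0,2)$ to $X\times\{t\}$. The kernel of this restriction is a line bundle. By the symmetry of $\C$, its degree on each fiber of $\pi$ is $-2+6-1=3$. Hence its first higher direct image vanishes, and $\mathcal B\to\C_t$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-wild}]
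Take $\T$ and $\Gamma$ from Lemma \ref{lemma-family}. For a right module $Y$, consider the map $\Gamma(Y)\otimes S_1\to Y$ that sends $(y_0,y_1,y_2)\otimes x_i$ to $y_i$. For $t\in X$, set
\begin{align*}
\Lambda(Y)&=\Ker\big(\Gamma(Y)\otimes S_1\to Y\big),\\
\Phi_t(Y)&=\Ker\big(1\otimes\ev_t:\Lambda(Y)\to\Gamma(Y)\big),\\
\Psi(Y)&=\Ker\big(\Lambda(Y)\otimes S_2\to\Gamma(Y)\otimes S_3\big),\\
\Psi_t(Y)&=(1\otimes\ev_t)(\Psi(Y))\subseteq\Lambda(Y),
\end{align*}
where the map in the third line is induced by multiplication in $S$. All of these are definable subspaces. Since $\ev_t$ is multiplicative, $\Psi_t(Y)\subseteq\Phi_t(Y)$.

Let $Y$ be finite-dimensional. The maps $1\otimes\ev_t$ depend polynomially on the vector representing $t$. So $\dim_K\Phi_t(Y)$ is upper semi-continuous in $t$, and $\dim_K\Psi_t(Y)$ is lower semi-continuous. For any $p,q\in X$ and a general $t$, we get
$$
\dim_K\Psi_q(Y)\leq\dim_K\Psi_t(Y)\leq\dim_K\Phi_t(Y)\leq\dim_K\Phi_p(Y).
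$$
In the notation of Lemma \ref{lemma-definable}, the virtual module $\delta=\delta_{\Phi_p}-\delta_{\Psi_q}$ is therefore non-negative.

We now evaluate $\delta$ on $\T$. The sheaf $\G=\Gamma(\T)$ is locally free of some rank $r\geq 1$, which does not depend on $p$ or $q$. Since $\G\subseteq\T(-1)$, the map $\G\otimes S_1\to\T$ is the natural map $\G\otimes S_1\to\G(1)$ followed by an injection. Tensoring with $\G$ is exact, so
$$
\Phi_p(\T)=\G\otimes\C_p,\qquad\Psi(\T)=\G\otimes\mathcal B,\qquad\Psi_q(\T)=\G\otimes\C_q,
$$
the last equality by Lemma \ref{lemma-chords}. By the same lemma, $\delta(\T)$ has rank zero and determinant $\OO(r(p-q))$, of degree zero.

Let $M\lhom N$ be the pair attached to $\delta$ by Lemma \ref{lemma-pair}. If $M^n\lvir N^n$, then $n\delta$ is effective, and Proposition \ref{prop-reduction}(1) gives
$$
nr(p-q)\sim 0.
$$
Every element of $\Pic^0(X)$ is the class of some $p-q$. This group is infinite and has finite $r$-torsion, so we can choose $p$ and $q$ to exclude $n=1$. If $K$ is not algebraic over a finite field, then $\Pic^0(X)$ has an element of infinite order \cite{FJ}, and choosing it excludes every $n\geq 1$.
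\end{proof}

\begin{corollary}
Let $Q$ be a connected acyclic quiver. The Hom order and virtual degeneration coincide for $KQ$ if and only if $Q$ is a Dynkin or Euclidean quiver.
\end{corollary}

\begin{proof}
For Dynkin and Euclidean quivers, $\lhom$ implies $\ldeg$ by \cite{Bon1,Bon2}. For all other $Q$, the algebra $KQ$ is wild and Theorem \ref{thm-wild} applies.
\end{proof}

\subsection{Tame algebras}
Here we use the affine case of Proposition \ref{prop-reduction}. Choose an elliptic curve with a point of order two; in characteristic two, any ordinary curve will do. Let $\Spec R$ be the complement of the origin. Then $\Pic(R)$ is the group of points of the curve, so it contains an invertible module $L$ of order two. By Steinitz's theorem,
\begin{equation}\label{eq-Steinitz}
V:=R\oplus R\ \cong\ R\oplus L^{\otimes 2}\ \cong\ L\oplus L.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-tame}]
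(1) The algebra $A$ has basis $1,x,y,xy,yx,xyx$. It is special biserial, hence tame \cite{WW}. The left ideals $Ax$ and $Ay$ have dimension three, so $\dim_KN=6$.

On any module $W$, the operators $x$ and $y$ have square zero. So each has a kernel of dimension at least $\frac12\dim_KW$, and
$$
\dim_K\Hom_A(N,W)=\dim_K\Ker x_W+\dim_K\Ker y_W\geq\dim_KW=\dim_K\Hom_A(M,W).
$$
Thus $M\lhom N$.

Right multiplication by $x$ induces an isomorphism $A/Ax\cong Ax$, so $A\ldeg(A/Ax)^2$. Likewise $A\ldeg(A/Ay)^2$. Hence $M^n\ldeg N^n$ for even $n$.

For the converse, we use the two decompositions in \eqref{eq-Steinitz}. Mapping the first summand identically onto the second, and the second to zero, we obtain $\varepsilon,\varepsilon'\in\End_R(V)$ of square zero with $\Coker\varepsilon\cong R$ and $\Coker\varepsilon'\cong L$. Let $x$ and $y$ act on $\T=V^3$ by
$$
(v_1,v_2,v_3)\,x=(\varepsilon v_1,\,v_3,\,0),\qquad (v_1,v_2,v_3)\,y=(0,\,v_1,\,\varepsilon'v_3).
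$$
Both operators have square zero. The products $xy$ and $yx$ map $\T$ into the middle summand, which $x$ and $y$ kill. So $xyx$ and $yxy$ act as zero, and $\T$ is a family over $\Spec R$. We have
$$
\T\otimes_AM\cong R^6,\qquad \T\otimes_AN=\T/\T x\oplus\T/\T y\cong(R\oplus V)\oplus(V\oplus L)\cong R^5\oplus L.
$$
These are projective $R$-modules of the same rank, so their reductions modulo any non-zero ideal have the same dimension. Thus $\delta=[N]-[M]$ satisfies condition (2) of Proposition \ref{prop-reduction}, and $\det\delta(\T)=L$. If $M^n\lvir N^n$, then $n\delta$ is effective by Lemma \ref{lemma-effective}. So $L^{\otimes n}$ is trivial, and $n$ is even.

\medskip
(2) Consider the quiver with vertices $0,\ldots,4$ and arrows
$$
1\xrightarrow{\ a\ }0\xrightarrow{\ b\ }2,\qquad 1\xrightarrow{\ c\ }2,\qquad 3\xrightarrow{\ a'\ }0\xrightarrow{\ b'\ }4,\qquad 3\xrightarrow{\ c'\ }4,
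$$
bound by $ba=b'a'=0$. Let $A$ be the acyclic gentle algebra whose right modules are the representations of this bound quiver. For such a representation $Y$, put
$$
\rho(Y)=\rk Y(c)-\dim_K\Ker Y(a)-\dim_K\Coker Y(b),
$$
and define $\rho'(Y)$ in the same way from $a',b',c'$. Since $Y(b)Y(a)=0$, we have
\begin{align*}
\dim_KY(0)&\geq\rk Y(a)+\rk Y(b)\\
&\geq\big(\rk Y(c)-\dim_K\Ker Y(a)\big)+\big(\rk Y(c)-\dim_K\Coker Y(b)\big)\geq 2\rho(Y).
\end{align*}
Similarly $\dim_KY(0)\geq 2\rho'(Y)$. Let $\delta$ be the virtual module, built from kernels, images, and cokernels as in Section \ref{sec-reduction}, with
$$
\delta(Y)=\dim_KY(0)-\rho(Y)-\rho'(Y).
$$
It is non-negative by the two inequalities.

Define a family $\T$ over $\Spec R$ by placing $V$ at the vertex $0$, $R$ at the vertices $1$ and $2$, and $L$ at the vertices $3$ and $4$. Let $c$ and $c'$ act as identities. Let $(a,b)$ and $(a',b')$ act by the split exact sequences
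$$
0\to R\to V\to R\to 0,\qquad 0\to L\to V\to L\to 0
$$
coming from \eqref{eq-Steinitz}. These stay exact modulo every non-zero ideal $\mathfrak a$, so $\delta(\T/\mathfrak a\T)=0$. On the other hand, $\delta(\T)=[V]-[R]-[L]$ has the non-trivial determinant $L^{-1}$. By Proposition \ref{prop-reduction}(2), $\delta$ is not effective. Lemma \ref{lemma-pair} now provides modules $M\lhom N$ such that $M$ does not degenerate virtually to $N$.
\end{proof}

\begin{remark}
Our results leave two questions about direct powers unanswered. The obstructions in Theorem \ref{thm-tame} have order two, and we do not know whether, over every tame algebra, $M\lhom N$ implies $M^n\lvir N^n$ for some $n\geq 1$. By Theorem \ref{thm-wild}, a positive answer would characterize tameness whenever $K$ is not algebraic over a finite field.

Over the algebraic closure of a finite field, all divisor classes of degree zero are torsion. The proof of Theorem \ref{thm-wild} then shows that no single exponent $n$ works for all pairs $M\lhom N$ over a wild algebra. It does not decide whether each pair has an exponent of its own.
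\end{remark}

\end{document}
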